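\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathrm e}
\newcommand{\I}{\mathrm i}
\newcommand{\D}{\mathrm d}
\newcommand{\G}{\mathrm G}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\bigo}{\mathcal O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{On the universality of halting times for the spherical spin glass}
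\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study gradient descent from a random starting point for a homogeneous polynomial of degree $p\ge3$ on the sphere in $\R^N$, with iid subgaussian coefficients. We prove that the halting time is universal: for every tolerance above $N^{-1/4+\delta}$, its distribution is within $\bigo(N^{-c})$, in total variation, of the distribution for Gaussian coefficients. The iteration contains no noise, and the coefficients may be random signs. The same distribution function is obtained from a single typical polynomial by varying only the starting point. This universality was observed numerically by Sagun, Trogdon and LeCun. When the third moment vanishes, we also prove universality for \emph{every} rotation-equivariant first-order algorithm for $N^{1-\delta}$ steps, provided that the coefficients have a mildly regular density or that the gradients carry random errors, which may be smaller than any power of $N$. The proofs rest on a local limit theorem in dimension up to $N^{2-\delta}$ and a Diophantine estimate for subspaces of tensors.
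\end{abstract}

\section{Introduction}
Fix an integer $p\geq3$ and let $\xi=(\xi_a)_{a\in[N]^p}$ be a tensor of iid couplings with distribution $F$. The energy of the spherical $p$-spin glass is
\begin{align*}
H(x)=H_\xi(x)=N^{-1/2}\ip{\xi}{x^{\otimes p}},\qquad x\in\R^N.
\end{align*}
Gradient descent with step $h$ starts from a uniformly random unit vector $x_0$, independent of $\xi$, and computes\footnote{We write $|\cdot|$ for the Euclidean norm of a vector, matrix or tensor, and $\|\cdot\|$ for the operator norm.}
\begin{align}\label{gd}
g_t=\nabla H(x_t),\qquad r_t=g_t-\ip{g_t}{x_t}x_t,\qquad x_{t+1}=\frac{x_t-hr_t}{|x_t-hr_t|}.
\end{align}
Its \emph{halting time} is $T_{\epsilon,F}=\min\{t:|r_t|\le\epsilon\}$. The main result of this paper (Theorem~\ref{t:halt}) is that the distribution of $T_{\epsilon,F}$ is asymptotically independent of $F$, for tolerances $\epsilon$ that are polynomially small in $N$.

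\paragraph{Main results.} Fix $K\ge2$ and $0<\delta<1/4$. We call $F$ \emph{admissible} if
\begin{align*}
\EE\,\xi_a=0,\qquad \EE\,\xi_a^2=1,\qquad \EE\exp(\xi_a^2/K^2)\le2.
\end{align*}
Examples are the standard normal distribution $\G$, the Bernoulli distribution on $\{\pm1\}$ and the uniform distribution on $[-\sqrt3,\sqrt3]$. The constants $C,c>0$ depend only on $p,K,\delta$, and on the exponent $A$ below. All other data, including $F$, may depend on $N$. We write $\TV$ for the total variation distance between the laws of two random variables.

\begin{theorem}[Halting time]\label{t:halt}
Let $F$ be admissible, $N^{-1}\le h\le1$ and $k\le N^{1/2-\delta}$. Then for every $\epsilon>0$
\begin{align*}
\TV\big(T_{\epsilon,F}\wedge k,\ T_{\epsilon,\G}\wedge k\big)\le CN^{-c}.
\end{align*}
Moreover, there is $h_0=h_0(p,K)>0$ such that if $h\le h_0$ and $h\epsilon^2\ge N^{-1/2+2\delta}$, then
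\begin{align*}
\TV\big(T_{\epsilon,F},\ T_{\epsilon,\G}\big)\le CN^{-c}.
\end{align*}
\end{theorem}

Total variation is unaffected by centering and scaling. So in this range any limit law for the Gaussian halting time, on any scale, holds for every $F$ with the same normalization. It is not even necessary to average over the couplings.

\begin{theorem}[A single landscape]\label{t:quenched}
Let $F,h,k$ be as in Theorem~\ref{t:halt}. Then for every $\epsilon>0$
\begin{align*}
\EE\,\sup_t\big|\PP(T_{\epsilon,F}\wedge k\le t\mid\xi)-\PP(T_{\epsilon,\G}\wedge k\le t)\big|\le CN^{-c}.
\end{align*}
\end{theorem}

These theorems come from a comparison that uses almost nothing about the algorithm. An \emph{isotropic algorithm with $k$ queries} has a seed $\omega$, which is a finite list of independent standard Gaussian vectors in $\R^N$, independent of $\xi$. It computes
\begin{align*}
x_t=X_t(\omega;x_0,g_0,\dots,x_{t-1},g_{t-1}),\qquad g_t=\nabla H(x_t),\qquad 0\le t<k.
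\end{align*}
The $X_t$ are arbitrary Borel maps into the closed unit ball that commute with the simultaneous action of $O(N)$ on all their arguments. The \emph{transcript} is $\mathcal T_F=(\omega,g_0,\dots,g_{k-1})$. Function values are available from $pH(x)=\ip{x}{\nabla H(x)}$, so the class contains momentum methods, nonlinear conjugate gradient and quasi-Newton methods, together with their line searches. We call the algorithm \emph{stable} if, for a fixed $A\geq 0$ and every $\omega$, each $X_t(\omega;\cdot)$ is $N^A$-Lipschitz on the set where all $|x_s|\le1$ and $|g_s|\le N$. A stable algorithm may thus amplify errors by a power of $N$ at every step.

\begin{theorem}[Stable algorithms in exact arithmetic]\label{t:stable}
Let $F$ be admissible and $k\le N^{1/2-\delta}$. For any stable isotropic algorithm, a run $(x_t,g_t)$ with couplings $F$ and a run $(x_t',g_t')$ with couplings $\G$ can be constructed on one probability space so that
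\begin{align*}
\PP\Big(\max_{t<k}\big(|x_t-x_t'|+|g_t-g_t'|\big)\le \E^{-\sqrt N}\Big)\ge1-CN^{-c}.
\end{align*}
\end{theorem}

Say that $F$ is \emph{$L$-smooth} if $|\EE\,\E^{(s+\I t)\xi_a}|\le \E^L/|t|$ for $-1\le s\le1$ and real $t\ne0$. The uniform distribution is $1$-smooth.

\begin{theorem}[Arbitrary algorithms]\label{t:all}
Let $F$ be admissible, $L\ge1$ and $kL\le N^{1-\delta}$. Assume that $\EE\,\xi_a^3=0$ or that $k\le N^{1/2-\delta}$. Then every isotropic algorithm with $k$ queries satisfies
\begin{align*}
\TV(\mathcal T_F,\mathcal T_\G)\le CN^{-c}
\end{align*}
in each of the following cases:
\begin{enumerate}[(a)]
\item $F$ is $L$-smooth.
\item In both ensembles the algorithm receives $g_t=\nabla H(x_t)+\E^{-L}z_t$, where the $z_t$ are independent standard Gaussian vectors that are not part of the transcript.
\end{enumerate}
\end{theorem}

For uniform couplings, part (a) and Lemma~\ref{l:descent} extend Theorem~\ref{t:halt} to $k\le N^{1-\delta}$ and $h\epsilon^2\ge N^{-1+2\delta}$. For Bernoulli couplings, part (b) reaches $N^{1-2\delta}$ steps with errors as small as $\exp(-N^\delta)$.

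\paragraph{History of the problem.} Universal halting time fluctuations were discovered experimentally by Pfrang, Deift and Menon \cite{PDM} for eigenvalue algorithms, and by Deift, Menon, Olver and Trogdon \cite{DMOT} for a range of other computations. Deift, Menon and Trogdon \cite{DMT} found the limiting law of the condition number in the scaling where the conjugate gradient algorithm shows this behavior. They worked with Gaussian matrices, and relied on the observed universality to justify that choice. Universality has since been proved for the Toda algorithm for the top eigenvalue \cite{DT}, for conjugate gradient and MINRES \cite{PT}, and, at leading order, for first-order methods on least squares problems \cite{PMPP}. In each case the algorithm is an explicit function of the spectral data of a matrix, to which random matrix theory applies.

Sagun, Trogdon and LeCun \cite{STL} repeated the conjugate gradient experiment of \cite{DMT} alongside a nonconvex problem with no such structure, namely gradient descent for $p=3$. For Gaussian, Bernoulli and uniform couplings they reported mean halting times $192$, $192$, $193$ and standard deviations $79.7$, $80.2$, $79.6$. Theorem~\ref{t:halt} accounts for agreement of this kind, in which not even the mean and variance need adjusting. To our knowledge it is the first universality theorem for halting time fluctuations on such a landscape.

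There is a large literature on universality for first-order methods and diffusions driven by random matrices; see \cite{BLM,CL,DG,Han,LWF,GJKP}. For nonlinear iterations these results concern smooth observables over a bounded or slowly growing number of steps. Dembo, Lubetzky and Zeitouni \cite{DLZ} compare likelihoods, as we do, but rely on thermal noise; see also \cite{AH}. Wu and Zhou \cite{WZ} follow tensor power iteration for polynomially many steps in the Gaussian case, and pose the subgaussian case as a problem. Experiments of Liu and Kunisky \cite{LK} indicate that arithmetic properties of $F$ can change the running time of a non-isotropic local search.

Our tools have several sources. Gaussian conditioning along an iteration is due to Bolthausen \cite{Bol} and Bayati and Montanari \cite{BM}. Fourier proofs of local limit theorems in growing dimension appear in \cite{BH,KLP,Kat}. The absence of arithmetic structure in a random subspace is a theme of Rudelson and Vershynin \cite{RV}. The discrete Gaussian technique of Appendix~\ref{app:lattice} goes back to Banaszczyk \cite{Ban} and Micciancio and Regev \cite{MR}; it is used in \cite{GLWYZ} to transfer sketching lower bounds from Gaussian to integer inputs.

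\begin{remark}
We do not identify the Gaussian halting time distribution, or prove that it has a limit. Nor do we reach all tolerances. For $p=2$, finite-size effects set in at times of order $N^{2/3}$ \cite{FPS}. Theorem~\ref{t:all} goes beyond that time scale, but for discrete couplings in exact arithmetic we stop at $N^{1/2-\delta}$. We do not claim that either exponent is optimal. Isotropy cannot simply be dropped, since a query at a coordinate vector reveals a coupling.
\end{remark}

\paragraph{The role of precision.} Three difficulties have to be met at once.
\begin{enumerate}[(i)]
\item The a priori bound on the derivative of $x_k$ with respect to a coupling grows like $\E^{Ck}$. Replacing the couplings one at a time with this bound fails beyond $k\approx\log N$.
\item For Bernoulli couplings, $g_0$ takes finitely many values given $x_0$, so $\mathcal T_F$ and $\mathcal T_\G$ are mutually singular. By (i), we can only afford to smooth $F$ on an exponentially small scale $\E^{-L}$.
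\item The query points depend on the couplings.
\end{enumerate}
We handle (iii) by writing the likelihood ratio of the two transcripts as the density of a projection of $\xi$, evaluated at one point. This density is a Fourier integral over a subspace $U$ of dimension at most $kN$. Because of (ii), the integrand could be large wherever $U$ passes near a lattice point, out to distance about $\E^L$. We prove that $U$ stays away from all such points outside a central ball, as long as $kL\ll N$. Taking $L$ a little larger than $k\log N$ then removes the smoothing, and this is the origin of the exponent $1/2$.

Section~\ref{sec:transcript} introduces $U$ and states its properties. Section~\ref{sec:llt} contains the local limit theorem, and Section~\ref{sec:halt} the proofs of the main results. The geometric and arithmetic estimates on $U$ are proved in the appendices. The recurring symbols are listed here.

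\begin{center}
\begin{tabular}{ll}
$V,\ P,\ Q$ & the span of the queries, the projection onto it, and $I-P$\\
$P_i,\ Q_i$ & these projections acting on the $i$th index of a tensor\\
$U,\ \Pi,\ m$ & the observed subspace of tensors, the projection onto it, and its dimension\\
$y,\ \lambda_a$ & the observed part $\Pi\xi$ of the couplings, and the diagonal entry $\Pi_{aa}$\\
$1_S$ & restriction to the set of coordinates $S$\\
$\kappa_j$ & the $j$th cumulant of $F$\\
$D,\ \ell,\ \Delta$ & $D=N^p$, $\ \ell=kN^{-2+\delta}$, $\ \Delta=N^2/\log^4N$
\end{tabular}
\end{center}

\section{The transcript and the observed subspace}\label{sec:transcript}
We may assume throughout that $N$ is large. Wherever $L$ appears in Sections~\ref{sec:transcript} and \ref{sec:llt} or in the appendices, we assume that
\begin{align}\label{standing}
L\ge\log^2N,\qquad kL\le N^{1-\delta}.
\end{align}

\subsection{The likelihood ratio}
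Let $\Sym$ be the orthogonal projection onto symmetric tensors. Since
\begin{align*}
\ip{v}{\nabla H(x)}=pN^{-1/2}\ip{\xi}{\Sym(v\otimes x^{\otimes(p-1)})},
\end{align*}
a run of the algorithm consists of $kN$ linear measurements of $\xi$. Define
\begin{align*}
V=\Span\{x_t:t<k\},\qquad U=\Span\{\Sym(v\otimes x_t^{\otimes(p-1)}):v\in\R^N,\ t<k\}\subset\R^D.
\end{align*}
These spaces and $y=\Pi\xi$ are functions of the transcript. They satisfy
\begin{align}\label{structure}
\dim V\le k,\qquad m=\sum_a\lambda_a\le kN,\qquad Q_iQ_j\theta=0\quad\text{for }\theta\in U,\ i\ne j.
\end{align}
For $\theta\in U$ and a tensor $Y$ of order $p-2$, the last property gives $\ip{\theta}{I\otimes Y}=\ip{\theta}{P\otimes Y}$. Hence
\begin{align}\label{trace}
|\Pi(I\otimes Y)|\le\sqrt k\,|Y|,
\end{align}
and the same holds when the identity matrix occupies any other two indices.

Apply the Gram--Schmidt procedure to the $kN$ measurement tensors in the order in which they are used. Call the results $u_1,\dots,u_{kN}$, with $u_n=0$ if the $n$th tensor is in the span of its predecessors. Let $\mathcal F_n$ be generated by $\omega$ and the first $n$ measured values, so that $u_n$ is $\mathcal F_{n-1}$-measurable. Put
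\begin{align*}
\zeta_n=\ip{u_n}{\xi},\qquad y^n=\sum_{j\le n}\zeta_ju_j,\qquad \Pi^n=\sum_{j\le n}u_ju_j^\top,\qquad\lambda^n_a=\Pi^n_{aa}.
\end{align*}

\begin{lemma}\label{l:lr}
For Gaussian couplings, the law of $\xi$ given $\mathcal F_n$ is $\mathcal N(y^n,I-\Pi^n)$. If instead $\xi$ has a density $f$ on $\R^D$, then the law of the transcript has density
\begin{align}\label{lr}
\mathcal L(U,y)=(2\pi)^{m/2}\E^{|y|^2/2}\int_{U^\perp}f(y+z)\,\D z
\end{align}
with respect to the law of $\mathcal T_\G$.
\end{lemma}
\begin{proof}
The first statement follows by induction: given $\mathcal F_{n-1}$, the tensor $u_n$ is zero or a fixed unit vector in the range of $I-\Pi^{n-1}$, and conditioning a standard Gaussian vector on one coordinate does not affect the others. The density of the transcript is the Gaussian conditional expectation of $(2\pi)^{D/2}\E^{|\xi|^2/2}f(\xi)$ given $\mathcal F_{kN}$. By the first statement this is \eqref{lr}.
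\end{proof}

Consequently, when $F$ has a density,
\begin{align}\label{tv}
\TV(\mathcal T_F,\mathcal T_\G)=\EE_\G\big(1-\mathcal L(U,y)\big)_+.
\end{align}
So we need only a lower bound on $\mathcal L$, and only for pairs $(U,y)$ that are typical of the \emph{Gaussian} run.

\subsection{The geometry of the observed subspace}
Gaussian couplings and the seed are invariant under $O(N)$, and $\nabla H_{O^{\otimes p}\xi}(Ox)=O\nabla H_\xi(x)$. By isotropy, $(V,U)$ therefore has the same law as $(OV,O^{\otimes p}U)$, where $O$ is an independent Haar orthogonal matrix. This fact and \eqref{structure} are all that the next result uses.

\begin{proposition}\label{p:geom}
Fix $0<\rho_*\le1/2$. There is $c_0>0$ such that, for Gaussian couplings, the following hold with probability $1-\bigo(N^{-1})$:
\begin{enumerate}[(U1)]
\item $\lambda_a\le\ell$ for every $a$.
\item $|1_S\theta|\le\rho_*|\theta|$ for every $\theta\in U$ and every set $S$ of at most $\Delta$ coordinates.
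\item $\dist(\theta,\Z^D)^2\ge c_0\min(|\theta|^2,\Delta)$ for every $\theta\in U$ with $|\theta|\le\E^{3L}$.
\end{enumerate}
\end{proposition}
The proof occupies Appendices~\ref{app:random} and \ref{app:lattice}.

\subsection{The Hermite sums}
For a standard normal $Z$, let $h_j(s,\lambda)=\EE(s+\I\sqrt\lambda Z)^j$ be the Hermite polynomial with variance $\lambda$. The leading terms in our bound on $\mathcal L$ are the sums
\begin{align*}
S_j=\sum_ah_j(y_a,\lambda_a).
\end{align*}
Although the measurements are adaptive, there is cancellation in these sums.

\begin{lemma}\label{l:hermite}
Let $\Omega_1$ be the event (U1). For Gaussian couplings, $j=3,4,5$ and $q=2,3$,
\begin{align*}
\EE\big[1_{\Omega_1}S_j^2\big]\le CkN\ell^{j-2},\qquad \EE\Big[1_{\Omega_1}\sum_a(y_a^{2q}+\lambda_a^q)\Big]\le CkN\ell^{q-1}.
\end{align*}
\end{lemma}
\begin{proof}
Replace $u_n$ by $0$ from the first $n$ for which $\max_a\lambda_a^n>\ell$. This is a predictable modification which changes nothing on $\Omega_1$, and after it $\lambda_a\le\ell$ surely. The martingale $y_a^n$ has conditionally Gaussian increments, whose variances sum to $\lambda_a$. The Burkholder--Rosenthal inequality \cite{Bur} gives, for each fixed integer $q\ge1$,
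\begin{align}\label{bdg}
\EE\max_n|y_a^n|^{2q}\le C\,\EE\lambda_a^q+C\sum_n\EE|\zeta_nu_n(a)|^{2q}\le C\,\EE\lambda_a^q.
\end{align}
Since $\sum_a\lambda_a^q\le kN\ell^{q-1}$, the second estimate follows.

Write $h_j^n$ for the tensor with entries $h_j(y_a^n,\lambda_a^n)$. By the binomial theorem,
\begin{align*}
h_j^n(a)-h_j^{n-1}(a)=\sum_{b=1}^j\binom jb h_{j-b}^{n-1}(a)\,u_n(a)^b\,h_b(\zeta_n,1).
\end{align*}
Thus $h_j^n$ is a martingale, and
\begin{align*}
\EE S_j^2\le C\sum_{b=1}^j\sum_n\EE\Big(\sum_ah_{j-b}^{n-1}(a)u_n(a)^b\Big)^2.
\end{align*}
For $b=1$ we have $\ip{u_n}{h_{j-1}^{n-1}}=\EE[\ip{u_n}{h_{j-1}^{kN}}\mid\mathcal F_{n-1}]$. By the inequalities of Jensen and Bessel, the sum over $n$ is at most $\EE|h_{j-1}^{kN}|^2$. For $b\ge2$, the Cauchy--Schwarz inequality and $|u_n|\le1$ bound the sum over $n$ by
\begin{align*}
\EE\sum_a\sum_nh_{j-b}^{n-1}(a)^2u_n(a)^{2b-2}\le\EE\sum_a\lambda_a^{b-1}\max_nh_{j-b}^n(a)^2.
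\end{align*}
Both bounds are at most $C\sum_a\EE(\lambda_a^{j-1}+\max_n|y_a^n|^{2j-2})$, and \eqref{bdg} completes the proof.
\end{proof}

\section{The asymptotics of the likelihood ratio}\label{sec:llt}
In this section $U$ and $y$ are deterministic, and $f$ is the density of $F^{\otimes D}$.

\begin{theorem}\label{t:llt}
There are $\tau,\rho_*\in(0,1/4]$, depending only on $K$, with the following property. Let $F$ be admissible and $L$-smooth, and let it have a Gaussian convolution factor of some positive variance. Let $U\subset\R^D$ have dimension $m\le kN$ and satisfy (U2) and (U3). If $y\in U$, $|y|^2\le2kN$ and $\max_a|y_a|\le\tau$, then $\mathcal L(U,y)\ge1-C\mathcal E$, where
\begin{align}\label{error}
\mathcal E=\frac1N+\sum_{j=3}^5|\kappa_jS_j|+\kappa_3^2\sum_a(y_a^4+\lambda_a^2)+\sum_a(y_a^6+\lambda_a^3).
\end{align}
\end{theorem}
The Gaussian factor serves only to make Fourier inversion valid at every point; the constants do not depend on its variance. Since $\mathcal L\ge0$, we may assume in the proof that $\mathcal E$ is less than a small constant.

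\subsection{An integral representation}
Let $\mathcal M(z)=\EE\,\E^{z\xi_a}$. By admissibility we can choose $\tau$ so that
\begin{align*}
R(z)=\log\mathcal M(z)-\frac{z^2}2=\sum_{j\ge3}\frac{\kappa_j}{j!}z^j
\end{align*}
is analytic and satisfies $|R''|\le1/4$ for $|z|\le4\tau$. Multiply the density of $\Pi\xi$ by $\E^{\ip{y}{\cdot}}$. The result is a continuous function on $U$ with integrable Fourier transform $\prod_a\mathcal M(y_a+\I\theta_a)$. Inverting at the point $y$ gives
\begin{align}\label{fourier}
\mathcal L(U,y)=(2\pi)^{-m/2}\int_U\prod_a\phi_a(\theta_a)\,\D\theta,\qquad \phi_a(t)=\mathcal M(y_a+\I t)\,\E^{-y_a^2/2-\I y_at}.
\end{align}
We have $|\phi_a(t)|\le\phi_a(0)$ for all $t$, and $\phi_a(t)=\exp(-t^2/2+R(y_a+\I t))$ for $|t|\le2\tau$. Also
\begin{align}\label{phi0}
\Phi:=\prod_a\phi_a(0)=\exp\sum_aR(y_a)\le\E^{kN}.
\end{align}
We split \eqref{fourier} at the ball $B=\{\theta\in U:|\theta|^2\le\tau^2\Delta\}$.

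\subsection{The contribution of the ball}
Let $0\le\chi\le1$ be a fixed smooth even function, equal to $1$ on $[-\tau,\tau]$ and supported in $[-2\tau,2\tau]$. Define
\begin{align*}
\psi_a(t)&=\chi(t)\big(t^2/2+R(y_a)-\real R(y_a+\I t)\big),&\Psi(\theta)&=\sum_a\psi_a(\theta_a),\\
\vartheta_a(t)&=\chi(t)\imag R(y_a+\I t),&\Theta(\theta)&=\sum_a\vartheta_a(\theta_a).
\end{align*}
Then $\Psi$ is even and $\Theta$ is odd. The factor multiplying $\chi$ in $\psi_a$ is $\log(\phi_a(0)/|\phi_a(t)|)\ge0$, so $|\prod_a\phi_a(\theta_a)|\le\Phi\E^{-\Psi(\theta)}$ everywhere. If all $|\theta_a|\le\tau$, the product equals $\Phi\E^{-\Psi+\I\Theta}$. Therefore
\begin{align}\label{realpart}
\real\prod_a\phi_a(\theta_a)\ge\Phi\E^{-\Psi(\theta)}\Big(1-\frac12\Theta(\theta)^2-2\tau^{-6}\sum_a\theta_a^6\Big).
\end{align}

We have $\psi_a''\ge3/4$ on $[-\tau,\tau]$, and $|\psi_a''|\le C_1(K)$ on $\R$. A point of $B$ has at most $\Delta$ coordinates with $|\theta_a|>\tau$. By (U2), for $\theta\in B$ and a unit vector $v\in U$,
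\begin{align*}
\sum_a\psi_a''(\theta_a)v_a^2\ge\frac34-(C_1+1)\rho_*^2\ge\frac12,
\end{align*}
where the last inequality fixes our choice of $\rho_*$. So $\Psi$ is uniformly convex on $B$.

Let $\mu$ be the probability measure on $B$ with density proportional to $\E^{-\Psi}$. The Brascamp--Lieb inequality \cite{BL} gives $\mathrm{Var}_\mu(w)\le2\EE_\mu|\nabla w|^2$ for smooth $w$, with the gradient taken in $U$. It applies equally to exponential tilts of $\mu$. Hence $\log\EE_\mu\E^{s\theta_a}$ has second derivative in $s$ at most $2\lambda_a$. As $\mu$ is even, it follows that $\EE_\mu\E^{s\theta_a}\le\E^{\lambda_as^2}$, and so $\EE_\mu\theta_a^{2q}\le C\lambda_a^q$ for $q=2,3$.

Next, for all real $t$,
\begin{align*}
|\vartheta_a'(t)|\le C\big(|\kappa_3|(y_a^2+t^2)+|y_a|^3+|t|^3\big).
\end{align*}
For $|t|\le\tau$ this is the Taylor expansion of $R'$, and for $|t|>\tau$ it holds because $\vartheta_a'$ is bounded. Since $\EE_\mu\Theta=0$, we obtain $\EE_\mu\Theta^2\le2\sum_a\EE_\mu\vartheta_a'(\theta_a)^2\le C\mathcal E$. Integrating \eqref{realpart} now yields
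\begin{align}\label{major}
(2\pi)^{-m/2}\real\int_B\prod_a\phi_a(\theta_a)\,\D\theta\ge(1-C\mathcal E)\mathcal Z,\qquad \mathcal Z:=(2\pi)^{-m/2}\,\Phi\int_B\E^{-\Psi}\D\theta.
\end{align}

To bound $\mathcal Z$, let $\gamma$ be the standard Gaussian measure on $U$. Then $\mathcal Z=\EE_\gamma[1_B\E^W]$, where $W=\sum_aw_a(\theta_a)$ and
\begin{align*}
w_a(t)=R(y_a)+\frac{t^2}2-\psi_a(t)=\real\sum_{j=3}^5\frac{\kappa_j}{j!}(y_a+\I t)^j+\bigo(y_a^6+t^6).
\end{align*}
Again this is Taylor's formula for $|t|\le\tau$, while for $|t|>\tau$ every term is $\bigo(t^6)$. Under $\gamma$, the coordinate $\theta_a$ is normal with variance $\lambda_a$. Thus
\begin{align*}
\EE_\gamma W=\sum_{j=3}^5\frac{\kappa_j}{j!}S_j+\bigo(\mathcal E)=\bigo(\mathcal E).
\end{align*}
Since $m=o(\Delta)$, we have $\gamma(B)\ge1-\E^{-c\Delta}$. Also $\EE_\gamma W^2\le CD^2$. Hence $\EE_\gamma[W\mid B]=\bigo(\mathcal E)$, and Jensen's inequality gives $\mathcal Z\ge1-C\mathcal E$. The left side of \eqref{major} is therefore at least $1-C\mathcal E$.

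\subsection{The contribution of the high frequencies}
First let $\theta\notin B$ and $|\theta|\le\E^{2L}$. Take independent $X,X'$ with law $F$. By the Paley--Zygmund inequality and admissibility, the event $\Omega=\{|X-X'|\ge1,\ |X|+|X'|\le C\}$ has probability at least $c$, for suitable constants. With $\sigma=(X-X')/2\pi$,
\begin{align*}
1-\frac{|\phi_a(t)|^2}{\phi_a(0)^2}=\frac{\EE\big[\E^{y_a(X+X')}(1-\cos2\pi\sigma t)\big]}{\mathcal M(y_a)^2}\ge c\,\EE\big[1_\Omega\dist(\sigma t,\Z)^2\big].
\end{align*}
On $\Omega$ we have $c\Delta\le|\sigma\theta|^2\le\E^{6L}$. So (U3) gives
\begin{align*}
\prod_a|\phi_a(\theta_a)|\le\Phi\exp\big(-c\,\EE[1_\Omega\dist(\sigma\theta,\Z^D)^2]\big)\le\Phi\E^{-c\Delta}.
\end{align*}
This region has volume at most $\E^{3Lm}$, and $kNL\le N^{2-\delta}=o(\Delta)$. By \eqref{phi0}, it contributes at most $\E^{-c\Delta}$ to \eqref{fourier}.

Now let $|\theta|>\E^{2L}$, and let $S$ be the set where $|\theta_a|\ge|\theta|/(2\sqrt D)$. Then $|1_S\theta|^2\ge\frac34|\theta|^2$, so $S$ has more than $\Delta$ elements by (U2). For $a\in S$, smoothness and $\mathcal M(y_a)\ge1$ give
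\begin{align*}
\frac{|\phi_a(\theta_a)|}{\phi_a(0)}\le\frac{2\sqrt D\,\E^L}{|\theta|}\le|\theta|^{-1/3},
\end{align*}
where we used $L\ge\log^2N$. This region contributes at most $\Phi\int_{|\theta|>\E^{2L}}|\theta|^{-\Delta/3}\D\theta\le\E^{-\Delta}$. Together with \eqref{major}, these bounds prove Theorem~\ref{t:llt}.\hfill$\square$

\section{The trajectory and the halting time}\label{sec:halt}
For $0<\eta<1/2$, put $\xi^\eta=\sqrt{1-\eta^2}\,\xi+\eta\xi'$, where $\xi'$ is an independent Gaussian tensor. Its entry law $F^\eta$ is admissible with $2K$ in place of $K$, and has third moment zero if $F$ does. Its moment generating function is $\mathcal M(\sqrt{1-\eta^2}\,z)\E^{\eta^2z^2/2}$. Hence $F^\eta$ is always $\log(C/\eta)$-smooth, and it is $(L+1)$-smooth if $F$ is $L$-smooth.

For unit vectors $v_i$, the variable $\ip{\xi}{v_1\otimes\dots\otimes v_p}$ is subgaussian with a constant depending only on $K$. A union bound over a product of $1/(2p)$-nets shows that its supremum over the $v_i$ is at most $C\sqrt N$, with probability at least $1-\E^{-N}$. The same holds for $\xi'$. So with probability at least $1-2\E^{-N}$, for all $|x|\le1$,
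\begin{align}\label{norms}
|H_\xi(x)|+|\nabla H_\xi(x)|+\|\nabla^2H_\xi(x)\|\le C,\qquad|\nabla H_{\xi^\eta}(x)-\nabla H_\xi(x)|\le C\eta,
\end{align}
where $C=C(p,K)$.

\subsection{Two estimates for gradient descent}
\begin{lemma}\label{l:descent}
If \eqref{norms} holds and $h\le h_0(p,K)$, then $T_{\epsilon,F}\le C/(h\epsilon^2)$.
\end{lemma}
\begin{proof}
We have $|x_{t+1}-x_t|\le h|r_t|$ and $|x_{t+1}-x_t+hr_t|\le h^2|r_t|^2$. By Taylor's formula,
\begin{align*}
H(x_{t+1})\le H(x_t)-h|r_t|^2+Ch^2|r_t|^2\le H(x_t)-h|r_t|^2/2.
\end{align*}
Sum over $t$ and use $|H|\le C$.
\end{proof}

The second estimate shows that the stopping test is unlikely to be decided by an exponentially small margin, whatever the tolerance.

\begin{lemma}\label{l:margin}
Let the couplings be Gaussian, $N^{-1}\le h\le1$ and $k\le N^{1/2-\delta}$. For every $\epsilon>0$,
\begin{align*}
\PP\Big(\min_{t<k}\big||r_t|^2-\epsilon^2\big|\le N\E^{-\sqrt N}\Big)\le\frac CN.
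\end{align*}
\end{lemma}
\begin{proof}
Let $V_t=\Span\{x_0,\dots,x_t\}$, $V_{-1}=\{0\}$ and $d_t=\dist(x_t,V_{t-1})$. Condition on the seed and $g_0,\dots,g_{t-1}$, and suppose that $d_t>0$. Let $v$ be the unit vector along the component of $x_t$ orthogonal to $V_{t-1}$, and choose a unit vector $u\perp V_t$. By \eqref{structure}, the unit tensor $Y=u\otimes v\otimes x_t^{\otimes(p-2)}$ is orthogonal to all earlier measurements. By Lemma~\ref{l:lr}, $Z=\ip{\xi}{Y}$ is conditionally standard normal and independent of $\xi-ZY$. Since $\nabla H_Y(x_t)=N^{-1/2}d_tu$, we have
\begin{align*}
r_t=N^{-1/2}d_tZu+\tilde r,
\end{align*}
with $\tilde r$ conditionally independent of $Z$. The density of $Z$ is bounded, so the conditional probabilities satisfy
\begin{align}\label{smallball}
\PP\big(|\ip{r_t}{u}|\le N^{-3}d_t\big)\le N^{-5/2},\qquad\PP\big(\big||r_t|^2-\epsilon^2\big|\le\beta\big)\le C\sqrt{\beta N}/d_t.
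\end{align}
On the event \eqref{norms}, $d_{t+1}\ge ch|\ip{r_t}{u}|$. Since $d_0=1$, the first bound in \eqref{smallball} shows that, with probability at least $1-C/N$, we have $d_t\ge N^{-5t}\ge\E^{-\sqrt N/4}$ for all $t<k$. Now apply the second bound with $\beta=N\E^{-\sqrt N}$ on the event $d_t\ge\E^{-\sqrt N/4}$, and sum over $t$.
\end{proof}

\subsection{Two runs on one landscape}
\begin{lemma}\label{l:two}
Under the assumptions of Lemma~\ref{l:margin}, run \eqref{gd} twice with the same $\xi$ and independent starting points. The joint law of the two halting times, truncated at $k$, is within $CN^{-\delta}$ in total variation of the product of its marginals.
\end{lemma}
\begin{proof}
We first show that $\bar\Pi=\EE\,\Pi$ satisfies
\begin{align}\label{overlap}
\tr\bar\Pi^2\le Ck^2/N\le CN^{-2\delta}.
\end{align}
The symmetric tensors decompose into inequivalent irreducible representations $\mathcal H_j$ of $O(N)$, the spherical harmonics of degrees $j=p,p-2,\dots$, with $\dim\mathcal H_j\asymp N^j$. Let $\Gamma_j$ be the projection onto $\mathcal H_j$. Since $\bar\Pi$ is symmetric and commutes with $O(N)$, it is a scalar on each $\mathcal H_j$. Thus
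\begin{align*}
\tr\bar\Pi^2=\sum_j\frac{(\EE\tr\Pi\Gamma_j)^2}{\dim\mathcal H_j}.
\end{align*}
The term $j=p$ is at most $C(kN)^2/N^3$. For $j<p$, each element of $\mathcal H_j$ has the form $\Sym(I\otimes Y)$ with $Y$ symmetric. The inner product of $I\otimes Y$ with a permutation of itself is $N|Y|^2$, $|Y|^2$, or the squared norm of a partial trace of $Y$. These are nonnegative, so $|\Sym(I\otimes Y)|^2\ge N|Y|^2/p!$. By \eqref{trace}, $\|\Pi\Gamma_j\|^2\le Ck/N$, and hence $\tr\Pi\Gamma_j\le C(k/N)\min(kN,N^j)$. The $j$th term is then at most $Ck^2/N$ for $j\le1$, and at most $Ck^4/N^2$ for $2\le j<p$. This proves \eqref{overlap}.

Now perform the second run on $s\xi+\sqrt{1-s^2}\,\tilde\xi$, where $0<s<1$ and $\tilde\xi$ is an independent Gaussian tensor. Mark its data with primes. Given the first transcript, its couplings have law $\mathcal N(sy,I-s^2\Pi)$. By Lemma~\ref{l:lr}, the joint law of the two transcripts has a density $\mathcal L'$ with respect to the law of two independent Gaussian transcripts, and
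\begin{align*}
\log\mathcal L'=-\frac12\log\det(I-\Sigma)-\frac12\ip{y'-b}{(I-\Sigma)^{-1}(y'-b)}+\frac12|y'|^2,
\end{align*}
where $b=s\Pi'y$ and $\Sigma=s^2\Pi'\Pi\Pi'$. If $\tr\Pi\Pi'\le1/2$, then $(I-\Sigma)^{-1}\le I+2\Sigma$, and so
\begin{align*}
\log\mathcal L'\ge-|\ip{y}{y'}|-2|\Pi'y|^2-2|\Pi y'|^2.
\end{align*}
The martingale representation of $y$ gives $\EE\,yy^\top=\bar\Pi$. For independent transcripts, each of $\ip{y}{y'}^2$, $|\Pi'y|^2$, $|\Pi y'|^2$ and $\tr\Pi\Pi'$ therefore has mean $\tr\bar\Pi^2$. Hence $\EE(1-\mathcal L')_+\le CN^{-\delta}$, uniformly in $s$.

Finally let $s\uparrow1$. The iterates depend continuously on the couplings. So the second truncated halting time converges to its value at $s=1$, unless $|r_t'|=\epsilon$ there for some $t<k$. By Lemma~\ref{l:margin}, that event has probability at most $C/N$.
\end{proof}

\subsection{Proofs of the main theorems}
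\noindent\emph{Proof of Theorem~\ref{t:all}:} (a) The characteristic function of $F$ is square integrable, so $F$ has a density. Hence $F^\eta\to F$ in total variation as $\eta\to0$, with $N$ fixed. We may therefore assume that $F$ has a Gaussian factor. After increasing $L$ by $\log^2N$ and halving $\delta$, we may also assume \eqref{standing}. Then
\begin{align*}
kN\ell^2=k^3N^{-3+2\delta}\le N^{-\delta},\qquad\kappa_3^2\,kN\ell=\kappa_3^2\,k^2N^{-1+\delta}\le CN^{-\delta},
\end{align*}
where the second bound uses that $\kappa_3=0$ or $k\le N^{1/2-\delta}$.

Consider the Gaussian run, and take $\tau,\rho_*$ from Theorem~\ref{t:llt}. By Proposition~\ref{p:geom}, (U1)--(U3) hold with probability at least $1-C/N$. The variable $|y|^2=\sum_n\zeta_n^2$ is stochastically dominated by a chi-squared variable with $kN$ degrees of freedom, so $|y|^2\le2kN$ with probability at least $1-\E^{-cN}$. By Lemma~\ref{l:hermite} with $q=3$, the probability that (U1) holds and $\max_a|y_a|>\tau$ is at most $CN^{-\delta}$. The same lemma gives $\EE[1_{\Omega_1}\mathcal E]\le CN^{-\delta/2}$. By \eqref{tv} and Theorem~\ref{t:llt}, $\TV(\mathcal T_F,\mathcal T_\G)\le CN^{-\delta/2}$.

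(b) Adjoin the $z_t$ to the seed. The noisy algorithm becomes an isotropic algorithm with exact gradients, and the noisy transcript is a function of the new transcript. Take $\eta=\E^{-L}/N$. Then $F^\eta$ is $(L+2\log N)$-smooth, so part (a), with $\delta/2$, compares the noisy transcripts for $F^\eta$ and $\G$.

To compare $F$ with $F^\eta$, condition on a pair $(\xi,\xi^\eta)$ that satisfies \eqref{norms}. Given the past, the two laws of $g_t$ are Gaussian with covariance $\E^{-2L}I$, and their means differ by at most $C\eta$. By the chain rule, the relative entropy of the noisy transcripts is at most $Ck\eta^2\E^{2L}\le C/N$. Pinsker's inequality finishes the proof.\hfill$\square$

\medskip
\noindent\emph{Proof of Theorem~\ref{t:stable}:} Take $\eta=\E^{-2\sqrt N}$. Then $F^\eta$ is $L$-smooth with $L=3\sqrt N$, and $kL\le N^{1-\delta/2}$. By Theorem~\ref{t:all}(a), the runs for $F^\eta$ and $\G$ can be coupled so that they coincide with probability at least $1-CN^{-c}$.

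Next run the algorithm on $\xi$ and on $\xi^\eta$ with the same seed. Let $e_t$ be the sum, over $s\le t$, of the distances between the two values of $x_s$ and between the two values of $g_s$. On the event \eqref{norms}, stability gives $e_t\le CN^Ae_{t-1}+C\eta$, with $e_{-1}=0$. Since $k\log N=o(\sqrt N)$,
\begin{align*}
e_{k-1}\le(CN^A)^k\eta\le\E^{-\sqrt N}.
\end{align*}
Gluing the two couplings along the run for $F^\eta$ proves the theorem.\hfill$\square$

\medskip
\noindent\emph{Proof of Theorem~\ref{t:halt}:} Obtain $x_0$ by normalizing a Gaussian seed. Replace the denominator in \eqref{gd} by $\max(1,|x_t-hr_t|)$, which changes nothing on the sphere. This exhibits gradient descent as a stable isotropic algorithm, with $A=2$. In the coupling of Theorem~\ref{t:stable}, with probability at least $1-CN^{-c}$, the two values of $|r_t|^2$ differ by at most $C\E^{-\sqrt N}$ for all $t<k$. Here we used \eqref{norms} to bound the gradients. By Lemma~\ref{l:margin}, outside a further event of probability at most $C/N$, all $k$ stopping tests have the same outcome in the two runs. This proves the first statement.

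For the second, take $k=\lfloor N^{1/2-\delta}\rfloor$. By Lemma~\ref{l:descent}, each halting time is at most $CN^{1/2-2\delta}<k$ with probability at least $1-2\E^{-N}$.\hfill$\square$

\medskip
\noindent\emph{Proof of Theorem~\ref{t:quenched}:} Let $T,T'$ be the truncated halting times of two runs with the same $\xi$ and independent starting points. Together these runs form a stable isotropic algorithm with $2k\le N^{1/2-\delta/2}$ queries. The preceding proof, with Lemma~\ref{l:margin} applied to each run, shows that the law of $(T,T')$ is within $CN^{-c}$ of its Gaussian counterpart. Put $G(t)=\PP(T_{\epsilon,\G}\wedge k\le t)$. By Lemma~\ref{l:two}, for every $t$,
\begin{align*}
\EE\big(\PP(T\le t\mid\xi)-G(t)\big)^2=\PP(T\le t,\,T'\le t)-2G(t)\PP(T\le t)+G(t)^2\le CN^{-c}.
\end{align*}
For $1\le j\le J$, let $t_j$ be the least integer with $G(t_j)\ge j/J$. By monotonicity, the supremum in the theorem is at most $1/J$ plus the largest discrepancy at the points $t_j$ and $t_j-1$. Its mean is thus at most $1/J+CJN^{-c/2}$. Choose $J=\lceil N^{c/4}\rceil$.\hfill$\square$

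\appendix
\section{Estimates for a randomly rotated subspace}\label{app:random}
By the invariance noted before Proposition~\ref{p:geom}, it suffices to prove that proposition for $(OV,O^{\otimes p}U)$, where $(V,U)$ is a fixed pair satisfying \eqref{structure} and $O$ is Haar distributed. The rotated pair also satisfies \eqref{structure}.

\subsection{Proof of (U1)}
Let $\Pi$ be the projection onto the fixed space $U$. For $a=(i_1,\dots,i_p)$, the rotated projection has diagonal entry $\lambda_a=|\Pi(o_{i_1}\otimes\dots\otimes o_{i_p})|^2$, where the $o_i$ are the rows of $O$. Any $p$ distinct rows have the law of the rows of $(XX^\top)^{-1/2}X$, where $X$ is a $p\times N$ standard Gaussian matrix with rows $X_j$. With probability at least $1-\E^{-cN}$ we have $\|(XX^\top)^{-1/2}\|\le2N^{-1/2}$. On this event, by multilinearity,
\begin{align}\label{leverage}
\lambda_a\le CN^{-p}\sum_{j_1,\dots,j_p\in[p]}|\Pi(X_{j_1}\otimes\dots\otimes X_{j_p})|^2.
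\end{align}

Expand each tensor product by Wick's formula \cite{Jan}. The term with no contraction has covariance at most $p!\,I$, so its projection has mean square at most $p!\,kN$. Up to a permutation of indices, every other term has the form $I\otimes Y$, with $\EE|Y|^2\le CN^{p-2}$. By \eqref{trace}, its projection has mean square at most $CkN^{p-2}$. Since $p\ge3$, the right side of \eqref{leverage} has mean at most $CkN^{-2}$.

That expression is a nonnegative polynomial of degree $2p$ in Gaussian variables. By hypercontractivity \cite{Jan}, its $L^q$ norm is at most $C_q$ times its mean, for every $q<\infty$. Markov's inequality with $q$ large gives $\PP(\lambda_a>\ell)\le CN^{-p-1}$. A union bound over $a$ proves (U1).

\subsection{The span of the queries}
From now on $V$ and $U$ denote the rotated spaces. So $V$ is uniformly distributed among subspaces of some dimension $d\le k$. Put $\rho=\rho_*/6$.

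\begin{lemma}\label{l:V}
There are $\alpha,c_1>0$, depending only on $\rho$, such that with probability at least $1-\E^{-cN}$:
\begin{enumerate}[(V1)]
\item $|1_Jv|\le\rho|v|$ for all $v\in V$ and all $J\subset[N]$ with at most $\alpha N$ elements.
\item $|Qz|^2\ge c_1\min(|z|^2,N)$ for all $z\in\Z^N$ with $|z|\le\E^{5L}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u$ be uniform on the unit sphere, and let $\alpha\le\rho^2/16$. For a fixed $J$ we have $\EE|1_Ju|\le\rho/4$, so concentration on the sphere gives $\PP(|1_Ju|>\rho/2)\le2\E^{-c\rho^2N}$. Take a union bound over a $1/2$-net of the unit sphere of $V$, of size at most $5^k$, and over the at most $(\E/\alpha)^{\alpha N}$ sets $J$. For small $\alpha$ this proves (V1).

If $|z|^2\le\alpha N$, then $z$ has at most $\alpha N$ nonzero entries. So (V1) gives $|Pz|\le\rho|z|$, and (V2) holds for such $z$. For larger $z$ we use
\begin{align*}
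\PP(|Qu|\le s)\le C^Ns^{N-k},\qquad0<s\le1.
\end{align*}
To see this, write $u=X/|X|$ with $X$ Gaussian. The norm $|X|$ is independent of $u$, so the probability is at most $2\PP(|QX|\le2s\sqrt N)$, which is bounded by twice the volume of the corresponding ball in $\R^{N-d}$.

For $r\ge\sqrt{\alpha N}$ there are at most $(C_\alpha r/\sqrt N)^N$ integer points with $r\le|z|\le2r$. If $r\le\E^{5L}$ and $\beta\le\sqrt\alpha$, the expected number of these with $|Qz|\le\beta\sqrt N$ is at most
\begin{align*}
\Big(\frac{CC_\alpha r}{\sqrt N}\Big)^N\Big(\frac{\beta\sqrt N}r\Big)^{N-k}\le(CC_\alpha)^N\beta^{N/2}\E^{5kL}.
\end{align*}
Since $kL=o(N)$, this is at most $\E^{-N}$ when $\beta$ is a small enough constant. Summing over the $\bigo(L)$ dyadic values of $r$ proves (V2).
\end{proof}

The rest of the argument is deterministic, and we assume (V1) and (V2). Fixing the last $p-3$ indices of $\theta\in U$ gives a tensor of order three that is annihilated by $Q_1Q_2$, $Q_1Q_3$ and $Q_2Q_3$. It suffices to prove (U2) and (U3) for all such tensors of order three. The general case follows by summing squares over the fixed indices, using $\sum_i\min(s_i,\Delta)\ge\min(\sum_is_i,\Delta)$.

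\subsection{Proof of (U2)}
Let $X$ be a matrix whose rows and columns lie in $V$, and let $S\subset[N]^2$ have at most $\Delta\le\alpha^2N^2$ elements. At most $\alpha N$ rows contain more than $\alpha N$ elements of $S$. By (V1) applied to the columns, the restriction of $X$ to those rows has norm at most $\rho|X|$. Applying (V1) to each remaining row, we conclude that $|1_SX|\le2\rho|X|$.

A tensor $\theta$ as above can be written as
\begin{align*}
\theta=P_1P_2\theta+P_1P_3Q_2\theta+P_2P_3Q_1\theta.
\end{align*}
Each term has norm at most $|\theta|$, and its slices in one direction are matrices of the kind just considered. Therefore $|1_S\theta|\le6\rho|\theta|$ whenever $S\subset[N]^3$ has at most $\Delta$ elements.

\section{Estimates near the integer lattice}\label{app:lattice}
The slices of $\theta$ satisfy $QXQ=0$. We must therefore show that a large integer matrix cannot come close to satisfying this equation. Property (V2) cannot simply be applied twice, because $ZQ$ is not an integer matrix when $Z$ is. We replace one factor $Q$ by a random \emph{integer} vector whose covariance is nearly proportional to $Q$.

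\subsection{Integer matrices}
Put $M=Q+\E^{-4L}P$. If $|z|>\E^{5L}$, then $|Mz|\ge\E^L\ge\sqrt N$. Taking $c_1\le1$, we see from (V2) that
\begin{align}\label{vector}
|Mz|^2\ge c_1\min(|z|^2,N)\qquad\text{for all }z\in\Z^N.
\end{align}

\begin{lemma}\label{l:matrix}
Every $Z\in\Z^{N\times N}$ satisfies $|MZM|^2\ge c\min(|Z|^2,N/\log^2N)$.
\end{lemma}
\begin{proof}
For $r\ge c_1$, the number of $z\in\Z^N$ with $|Mz|^2\le r$ is at most $\E^{Cr\log N}$. Indeed, if $r<c_1N$, then \eqref{vector} gives $\sum_i|z_i|\le|z|^2\le r/c_1$, and there are at most $(2N+1)^{r/c_1}$ such $z$. If $r\ge c_1N$, we use that the points $Mz$ are $\sqrt{c_1}$-separated, so that their number is at most $(1+2\sqrt{r/c_1})^N$. Every nonzero $z$ has $|Mz|^2\ge c_1$. With $s=\log N$ it follows that
\begin{align}\label{theta}
\sum_{z\in\Z^N}s^2|Mz|^2\,\E^{-\pi s^2|Mz|^2}=o(1).
\end{align}

Let $w$ and $\hat w$ be random vectors in $\Z^N$ with probabilities proportional to $\exp(-\pi|M^{-1}w|^2/s^2)$ and $\exp(-\pi s^2|M\hat w|^2)$, respectively. The Poisson summation formula gives, for $u\in\R^N$,
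\begin{align*}
\EE\,\E^{2\pi\ip{u}{w}}=\E^{\pi s^2|Mu|^2}\,\EE\cos\big(2\pi s^2\ip{M\hat w}{Mu}\big).
\end{align*}
The right side is at most $\E^{\pi s^2|Mu|^2}$, so $\EE\ip{u}{w}^4\le Cs^4|Mu|^4$. Comparing the terms quadratic in $u$ and using \eqref{theta}, we find
\begin{align*}
\EE\ip{u}{w}^2=\frac{s^2}{2\pi}|Mu|^2-s^4\,\EE\ip{M\hat w}{Mu}^2=(1+o(1))\frac{s^2}{2\pi}|Mu|^2,
\end{align*}
uniformly in $u$.

Apply these estimates to the rows of $MZ$ and of $Z$. With Minkowski's inequality they give
\begin{align*}
\EE|MZw|^2\le s^2|MZM|^2,\qquad\EE|Zw|^2\ge cs^2|ZM|^2,\qquad\EE|Zw|^4\le Cs^4|ZM|^4.
\end{align*}
The vector $Zw$ is integral. By \eqref{vector} and the Paley--Zygmund inequality,
\begin{align*}
s^2|MZM|^2\ge c_1\EE\min(|Zw|^2,N)\ge c\min(s^2|ZM|^2,N).
\end{align*}
Finally, \eqref{vector} applied to each row of $Z$ gives $|ZM|^2\ge c_1\min(|Z|^2,N)$. Divide by $s^2$.
\end{proof}

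\subsection{Proof of (U3)}
Let $\theta$ be a tensor of order three as above, with $|\theta|\le\E^{3L}$. Write $\theta=z+b$, where $z$ is a nearest integer tensor. We may assume that $|b|^2\le\Delta$, and must show that $|\theta|\le C|b|$.

Let $\theta^i,z^i,b^i$ be the matrices obtained by setting the first index equal to $i$. Define
\begin{align*}
J_1=\{i:|b^i|^2>N/\log^3N\}.
\end{align*}
This set has at most $N/\log N\le\alpha N$ elements. Since $Q\theta^iQ=0$, we have $|M\theta^iM|\le\E^{-4L}|\theta^i|\le\E^{-L}$, and hence
\begin{align*}
|Mz^iM|\le|b^i|+\E^{-L}.
\end{align*}
Suppose that $i\notin J_1$ and $z^i\ne0$. By Lemma~\ref{l:matrix} the left side is at least a positive constant, so the term $\E^{-L}$ can be absorbed, and
\begin{align*}
c\min(|z^i|^2,N/\log^2N)\le|b^i|^2\le N/\log^3N.
\end{align*}
For large $N$ the minimum must be $|z^i|^2$. Thus $|\theta^i|\le C|b^i|$ for every $i\notin J_1$; when $z^i=0$ this is trivial.

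Define $J_2$ in the same way using the second index, and let $S=J_1\times J_2\times[N]$. We have shown that $|1_{S^c}\theta|\le C|b|$. On the other hand, $Q_1Q_2\theta=0$ gives $\theta=P_1\theta+P_2Q_1\theta$. Apply (V1) with $J_1$ to the first term and with $J_2$ to the second. This gives $|1_S\theta|\le2\rho|\theta|\le|\theta|/2$. Hence $|\theta|\le C|b|$, which proves (U3) and completes the proof of Proposition~\ref{p:geom}.\hfill$\square$

\end{document}
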